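\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\pb}{\boldsymbol{p}}
\newcommand{\Pb}{\boldsymbol{P}}
\newcommand{\Xb}{\boldsymbol{X}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\db}{\boldsymbol{\partial}}
\newcommand{\hf}{\tfrac12}
\newcommand{\hK}{\hat K}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Dirac oscillator with minimal length in any dimension:\\
self-adjointness, complete spectrum and hidden symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirac oscillator for Kempf's commutation relations is solved in every dimension $D\ge2$, for deforming
parameters $\beta,\beta'\ge0$ of any size and for every angular momentum. The intermediate $j$ values, for
which Quesne and Tkachuk found no bound state, turn out to be exactly those for which the Hamiltonian needs a
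boundary condition at infinite momentum. For every $q\ge0$, we determine how many self-adjoint realizations
have a complete set of eigenfunctions with finite $\langle|\Pb|^q\rangle$. In the physical regime with
$\beta>0$, the customary choice $q=2$ admits none. The choice $q=1$ admits exactly one, except at isolated
values of $\beta\omega$, and its spectrum and wavefunctions are obtained in closed form. We also find all
parameters for which the accidental degeneracy is unbounded. For $\beta'=0$, it is due to a conserved vector,
which is given explicitly. No other analytic isotropic deformation with commuting momenta preserves the
conventional degeneracy to all orders of perturbation theory.
\end{abstract}

%=====================================================================
\section{Introduction}

The Dirac oscillator (DO) goes back to It\^o, Mori and Carriere~\cite{ito} and owes its name to Moshinsky
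and Szczepaniak~\cite{moshinsky}. Its eigenfunctions are known explicitly and form a complete
set~\cite{szmyt}. Its levels have large accidental degeneracies~\cite{cook}, which Quesne and Moshinsky
described by a symmetry Lie algebra~\cite{qm}.

One may ask which of these properties survive in the presence of a minimal length. The usual framework is
the algebra of Kempf and co-workers~\cite{kmm,kempf}, in which the canonical commutators acquire quadratic
terms governed by two parameters $\beta$ and $\beta'$. The nonrelativistic oscillator was solved there in
$D$ dimensions by Chang {\it et al}~\cite{chang}.

The corresponding DO was treated by Quesne and Tkachuk~\cite{qt05} for $D=3$ and
$\beta\omega,\beta'\omega\ll1$. Requiring a finite $\langle\Pb^2\rangle$, they obtained three families of
states, together with a range of intermediate $j$ values containing no acceptable state. They also concluded
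that the deformation removes the accidental degeneracy.

Later work dealt with one dimension~\cite{nouicer} and with two dimensions at $\beta'=0$. In the latter
case, Menculini, Panella and Roy~\cite{mpr} selected the solutions through their vanishing at the ends of the
radial interval and counted their degeneracies. Stetsko~\cite{stetsko} and Valtancoli~\cite{valtancoli}
considered the three-dimensional Snyder--de Sitter algebra. A Lorentz-covariant algebra was introduced
in~\cite{qt06}, where the DO was solved in $1+1$ dimensions. As far as we know, it has not been determined
when the deformed Hamiltonian is essentially self-adjoint, nor whether the known eigenfunctions are complete.

Here we settle these questions for all $D\ge2$ and without any smallness assumption. We show that for
$\beta>0$ the states of~\cite{qt05} never form a complete set, and we supply the missing ones. The principle
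that selects them is borrowed from the theory of distinguished extensions of Dirac operators with a Coulomb
singularity~\cite{schmincke,nenciu}. The singularity that we meet at infinite momentum has the same local form
as the anomalous magnetic one studied at the origin of position space by Cassano and
Pizzichillo~\cite{cassano}, and our thresholds correspond to theirs. We then show that the conclusion
of~\cite{qt05} on degeneracy, although true for generic parameters, has exceptions, one of which comes from a
hidden symmetry.

Section~2 contains the separation of variables and section~3 the study of self-adjointness. The spectrum and
wavefunctions are derived in section~4, and the choice of a physical realization is discussed in section~5.
Section~6 is devoted to degeneracies. In section~7, the solution is carried over to the Snyder--de Sitter and
Lorentz-covariant algebras. The results are stated together in section~8 and commented on in section~9.

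%=====================================================================
\section{Momentum representation and radial equations}

We set $\hbar=c=m=1$. Let $D\ge2$, $\omega>0$, $\beta,\beta'\ge0$ and $\beta_0\equiv\beta+\beta'>0$.
The relations
\begin{equation}
 [X_i,P_j]=\ii\,(F\delta_{ij}+GP_iP_j)\qquad [P_i,P_j]=0 \label{eq:alg}
\end{equation}
with $F=1+\beta P^2$ and $G=\beta'$, are realized by
\begin{equation}
 P_i=p_i\qquad X_i=\ii\,[F\partial_i+Gp_i(\pb\cdot\db+\kappa)]\qquad \kappa\equiv\hf(D-1) \label{eq:rep}
\end{equation}
where $\partial_i=\partial/\partial p_i$. These operators are symmetric for the measure $d^D\pb/f$, where
\begin{equation}
 f\equiv F+Gp^2=1+\beta_0p^2 .
\end{equation}
The free constant $\gamma$ of~\cite{chang,qt05} has been set equal to $\kappa\beta'$. Its other values are
reached by multiplying the wavefunctions by a power of $f$.

The DO Hamiltonian $H=\hat{\boldsymbol\alpha}\cdot(\Pb-\ii\omega\Xb\hat\beta)+\hat\beta$ reads
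\begin{equation}
 H=\begin{pmatrix}1&B^+\\ B^-&-1\end{pmatrix}\qquad B^\pm=\sg\cdot\Pb\pm\ii\omega\,\sg\cdot\Xb \label{eq:H}
\end{equation}
where the $\sigma_i$ are Hermitian matrices of size $2^{\lfloor D/2\rfloor}$ with
$\{\sigma_i,\sigma_j\}=2\delta_{ij}$. We first define $H$ on smooth spinors with compact support in
$\mathbb R^D$, and we call any self-adjoint extension a {\em realization}. For even $D$, chirality splits
(\ref{eq:H}) into two halves. All that follows also holds for each half, with the multiplicities divided by two.

Let us introduce
\begin{equation}
 \sigma_p=\frac{\sg\cdot\pb}{p}\qquad
 K=\kappa-\sum_{i<j}\sigma_i\sigma_j(p_i\partial_j-p_j\partial_i)\qquad \hK=\diag(K,-K).
\end{equation}
According to appendix~1, $\sigma_p$ anticommutes with $K$ and
\begin{equation}
 \sg\cdot\Xb=\ii\sigma_p\left[f\left(\frac{\partial}{\partial p}+\frac{\kappa}{p}\right)-\frac{F}{p}K\right].
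 \label{eq:sX}
\end{equation}
On the unit sphere, $K$ has a complete set of eigenspinors, with eigenvalues and multiplicities
\begin{equation}
 k=\pm(\kappa+l)\qquad d_k=2^{\lfloor D/2\rfloor}\binom{l+D-2}{l}\qquad l=0,1,2,\ldots. \label{eq:k}
\end{equation}
For $D=3$, one has $K=\sg\cdot\boldsymbol L+1$ and $|k|=j+\hf$. We refer to the eigenspace $\hK=k$ as
channel $k$. It is spanned by the partial waves
\begin{equation}
 \psi=p^{-\kappa}\begin{pmatrix}R_1(p)\,{\cal Y}\\ R_2(p)\,\sigma_p{\cal Y}\end{pmatrix}\qquad
 K{\cal Y}=k{\cal Y}. \label{eq:pw}
\end{equation}
By (\ref{eq:sX}), $B^\pm$ act on the radial functions, which belong to $L^2(dp/f)$, as
\begin{equation}
 \omega\left(\mp f\frac{d}{dp}+\frac p\omega-\frac{kF}{p}\right). \label{eq:radp}
\end{equation}

In the variable $x=\arctan(\sqrt{\beta_0}\,p)\in(0,\pi/2)$, the measure is a constant times $dx$. In channel
$k$, $H$ therefore reduces to $d_k$ copies of
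\begin{equation}
 H_k=\begin{pmatrix}1&\Omega b^+\\ \Omega b^-&-1\end{pmatrix}\qquad
 b^\pm=b^\pm(k,\rho)=\mp\frac{d}{dx}+\rho\tan x-k\cot x \label{eq:Hk}
\end{equation}
where
\begin{equation}
 \Omega=\omega\sqrt{\beta_0}\qquad \rho=\rho_k=\frac{1-\beta\omega k}{\beta_0\omega}. \label{eq:rho}
\end{equation}
We shall also need the number
\begin{equation}
 \rho_*=\min_k|\rho_k| \label{eq:rhostar}
\end{equation}
where $k$ runs over the values (\ref{eq:k}).

%=====================================================================
\section{Self-adjointness and behaviour at infinite momentum}

The maximal domain of $H_k$ consists of the locally absolutely continuous pairs $R=(R_1,R_2)$ with $R$ and
$H_kR$ in $L^2$. For two such pairs,
\begin{equation}
 \langle H_kR|S\rangle-\langle R|H_kS\rangle=\Omega\,\bigl[R_1^*S_2-R_2^*S_1\bigr]_0^{\pi/2}. \label{eq:green}
\end{equation}
We use Weyl's alternative for Dirac systems~\cite{weidmann}. An endpoint is of limit-circle type if, for one
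value of $E$ (and then for all), every solution of $H_kR=ER$ is square integrable near it. Otherwise it is of
limit-point type, and this happens if and only if its contribution to (\ref{eq:green}) always vanishes. Both
deficiency indices equal the number of limit-circle endpoints.

The bounded mass term affects neither the maximal domain nor (\ref{eq:green}). If it is omitted, the solutions
with $E=0$ are spanned by $(\varphi,0)$ and $(0,1/\varphi)$, because
\begin{equation}
 b^-R_1=\varphi\,(R_1/\varphi)'\qquad b^+R_2=-(\varphi R_2)'/\varphi\qquad \varphi=\sin^kx\,\cos^\rho x.
 \label{eq:phi}
\end{equation}
Since $|k|\ge\hf$, the origin is always of limit-point type. The endpoint $\pi/2$ is of limit-circle type if
and only if
\begin{equation}
 |\rho_k|<\hf. \label{eq:window}
\end{equation}
We call such channels {\em intermediate}. For $D=3$, condition (\ref{eq:window}) with $k>0$ becomes
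$2-2\beta\omega-\beta'\omega<2\beta\omega j<2+\beta'\omega$, which is the range left empty in~\cite{qt05}.

The partial waves of a smooth compactly supported spinor lie in the maximal domain and vanish near $\pi/2$.
They therefore annihilate the form (\ref{eq:green}), so that they belong to the closure of $H_k$ defined on
$C_0^\infty(0,\pi/2)$. Hence the closure of $H$ is the direct sum of these closures, and its adjoint is the
direct sum of the maximal operators. Both deficiency indices of $H$ are thus equal to
\begin{equation}
 d=\sum_{|\rho_k|<1/2}d_k \label{eq:d}
\end{equation}
and $H$ is essentially self-adjoint if and only if $\rho_*\ge\hf$.

For $\beta=0$, this means $\beta'\omega\le2$, and otherwise $d=\infty$. For $\beta>0$, $d$ is finite. If
moreover $\kappa\beta\omega\le1$, as is the case in the physical regime, some $k$ lies within $\hf$ of
$1/(\beta\omega)$. Consequently,
\begin{equation}
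 \rho_*=\frac{\beta}{\beta_0}\min_k\left|\frac1{\beta\omega}-k\right|\le\frac12 \label{eq:half}
\end{equation}
with equality if and only if
\begin{equation}
 \beta'=0\qquad\text{and}\qquad \frac1{\beta\omega}-\frac D2\in\{0,1,2,\ldots\}. \label{eq:quant}
\end{equation}

Let us now describe the boundary conditions in an intermediate channel. Put $t=\pi/2-x$. Both $\varphi$ and
$1/\varphi$ are square integrable near $t=0$. By (\ref{eq:phi}) and the Schwarz inequality, the limits
\begin{equation}
 \tau_1R=\lim_{t\to0}R_1/\varphi\qquad \tau_2R=\lim_{t\to0}\varphi R_2
\end{equation}
exist on the maximal domain, and
\begin{equation}
 R_1=(\tau_1R)\,t^{\rho}+O(t^{1/2})\qquad R_2=(\tau_2R)\,t^{-\rho}+O(t^{1/2}). \label{eq:asym}
\end{equation}
All pairs of limits occur, as one sees by cutting off $(\varphi,0)$ and $(0,1/\varphi)$. The right-hand side
of (\ref{eq:green}) equals $\Omega[(\tau_1R)^*\tau_2S-(\tau_2R)^*\tau_1S]$. Note also that a nonzero solution
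of $H_kR=ER$ cannot have $\tau_1R=\tau_2R=0$, since its Wronskian with an independent solution is a nonzero
constant.

For finite $d$, we collect the limits of all intermediate partial waves of $\psi$ into vectors
$\tau_1\psi,\tau_2\psi\in\mathbb C^d$. The realizations correspond to the maximal subspaces on which the
boundary form vanishes, that is, to the conditions
\begin{equation}
 (U-1)\,\tau_1\psi+\ii\,(U+1)\,\tau_2\psi=0\qquad U\in{\rm U}(d). \label{eq:U}
\end{equation}
For $d=\infty$, the same description, applied channel by channel, gives the realizations that commute with $\hK$.

One realization will play a special role. Let $\epsilon=+1$ if $\rho_k\ge0$ and $\epsilon=-1$ if $\rho_k<0$.
Whether or not $d$ is finite, we denote by $H_*$ the direct sum of the self-adjoint radial operators obtained
by imposing, in each intermediate channel,
\begin{equation}
 \tau_2R=0\quad\text{if }\epsilon=+1\qquad\qquad \tau_1R=0\quad\text{if }\epsilon=-1. \label{eq:bc}
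\end{equation}

%=====================================================================
\section{Energy spectrum and radial wavefunctions}

\subsection{\boldmath Case of $H_*$}

Since $k<0$ implies $\rho_k>0$, the channels fall into three classes:
\[
 \text{(i) } k>0,\ \epsilon=+1\qquad \text{(ii) } k>0,\ \epsilon=-1\qquad \text{(iii) } k<0,\ \epsilon=+1.
\]
As in~\cite{qt05}, the solutions will be built from Jacobi polynomials. With $\eta=\sgn k$, we set
\begin{gather}
 u_n^{(a,b)}(x)=\sin^{b+1/2}x\,\cos^{a+1/2}x\;P_n^{(a,b)}(z)\qquad
 z=-\cos2x=\frac{\beta_0p^2-1}{\beta_0p^2+1} \\
 a=\epsilon(\rho-\hf)\qquad b=\eta(k-\hf)\qquad \tilde a=a+\epsilon\qquad \tilde b=b+\eta \label{eq:ab}
\end{gather}
and we write $u_n=u_n^{(a,b)}$, $\tilde u_n=u_n^{(\tilde a,\tilde b)}$, $\tilde u_{-1}=0$. The four
parameters (\ref{eq:ab}) exceed $-1$ in every channel, including the intermediate ones. By the completeness of
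Jacobi polynomials, $\{u_n\}_{n\ge0}$ and $\{\tilde u_n\}_{n\ge0}$ are therefore two orthogonal bases of
$L^2(0,\pi/2)$.

In appendix~2, it is shown that
\begin{equation}
 \begin{array}{lll}
 \text{(i)} & b^-u_n=2(n+a+b+1)\,\tilde u_{n-1}\quad & b^+\tilde u_{n-1}=2n\,u_n\\[2pt]
 \text{(ii)} & b^-u_n=-2(n+a)\,\tilde u_n & b^+\tilde u_n=-2(n+b+1)\,u_n\\[2pt]
 \text{(iii)} & b^-u_n=2(n+b)\,\tilde u_n & b^+\tilde u_n=2(n+a+1)\,u_n .
 \end{array} \label{eq:ladder}
\end{equation}
Thus $(u_n,0)$ and $(0,\tilde u_n)$ lie in the maximal domain. They also satisfy (\ref{eq:bc}), because
$\varphi\tilde u_n=O(t^{1+2\rho})$ for $\epsilon=+1$ and $u_n/\varphi=O(t^{1-2\rho})$ for $\epsilon=-1$.

Let $\tilde n=n-1$ in class (i) and $\tilde n=n$ otherwise. On each line of (\ref{eq:ladder}), the product of
the two coefficients is
\begin{equation}
 e_n=4M(M+k+\rho)\qquad
 M=\begin{cases} n&\text{in class (i)}\\ -(n+k+\hf)&\text{in class (ii)}\\ n-k+\hf&\text{in class (iii).}
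 \end{cases} \label{eq:M}
\end{equation}
For $n=0$ in class (i), the pair $(u_0,0)$ is an eigenfunction with $E=1$. In all other cases, $e_n>0$ and the
plane spanned by $(u_n,0)$ and $(0,\tilde u_{\tilde n})$ is invariant. Being symmetric, $H_*$ acts on the
normalized versions of these two vectors by the matrix
\begin{equation}
 \begin{pmatrix}1&\epsilon\Omega\sqrt{e_n}\\ \epsilon\Omega\sqrt{e_n}&-1\end{pmatrix}. \label{eq:block}
\end{equation}
Its eigenvalues are $\pm(1+\Omega^2e_n)^{1/2}$. Since $\beta_0\omega(k+\rho)=1+\beta'\omega k$, we obtain
\begin{equation}
 E^2-1=4\omega M\,[1+\beta\omega M+\beta'\omega(M+k)]. \label{eq:E}
\end{equation}
The eigenvectors of (\ref{eq:block}) and the norm of the Jacobi polynomials give the radial functions,
normalized in $L^2(dp/f)$,
\begin{gather}
 R_1=\left(\frac{E+1}{2E}\right)^{1/2}N_n^{(a,b)}u_n\qquad
 R_2=\epsilon\sgn E\left(\frac{E-1}{2E}\right)^{1/2}N_{\tilde n}^{(\tilde a,\tilde b)}\tilde u_{\tilde n}
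 \label{eq:wf}\\
 N_n^{(a,b)}=\left(\frac{2\sqrt{\beta_0}\,(2n+a+b+1)\,n!\,\Gamma(n+a+b+1)}
 {\Gamma(n+a+1)\,\Gamma(n+b+1)}\right)^{1/2}\nonumber
\end{gather}
with $R_2=0$ if $\tilde n=-1$. Every element of both bases has been used exactly once. Hence these
eigenfunctions are complete.

In classes (ii) and (iii), one has $e_n=4(n+|k|+\hf)(n+|\rho|+\hf)$. For $\beta>0$, class (i) contains only
finitely many channels, so that the spectrum of $H_*$ is then discrete.

\subsection{Remaining realizations}

Only the intermediate channels need to be reconsidered. Suppose first that $k>0$. For any $E$, let $M$ now be
either root of $E^2-1=4\Omega^2M(M+k+\rho)$. If $R_1=\varphi\,y(w)$ with $w=\sin^2x$, the equation
$\Omega^2b^+b^-R_1=(E^2-1)R_1$ becomes
\[
 w(1-w)y''+[k+\hf-(k+\rho+1)w]\,y'+M(M+k+\rho)\,y=0 .
\]
Together with $(E+1)R_2=\Omega b^-R_1$, and by continuity at $E=-1$, this gives the solution
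\begin{align*}
 R_1&=\varphi\;{}_2F_1(-M,M+k+\rho;k+\hf;w)\\
 R_2&=\frac{1-E}{\Omega(2k+1)}\,\varphi\sin x\cos x\;{}_2F_1(1-M,M+k+\rho+1;k+\tfrac32;w).
\end{align*}
Up to a factor, it is the only one that is square integrable at the origin. The behaviour of ${}_2F_1$ for
$w\to1$ \cite[section 15.4(ii)]{nist} yields its boundary values $C_i=\tau_iR$:
\begin{equation}
 \begin{split}
 C_1(E)&=\frac{\Gamma(k+\hf)\,\Gamma(\hf-\rho)}{\Gamma(k+\hf+M)\,\Gamma(\hf-\rho-M)}\\
 C_2(E)&=\frac{1-E}{2\Omega}\,\frac{\Gamma(k+\hf)\,\Gamma(\hf+\rho)}{\Gamma(1-M)\,\Gamma(1+M+k+\rho)}.
 \end{split}
\end{equation}
The case $k<0$ follows from the invariance of the radial equations under
$(k,\rho,E,R_1,R_2)\to(-k,-\rho,-E,R_2,R_1)$, which exchanges $\tau_1$ and $\tau_2$.

Let $\mathbf C_1(E)$ and $\mathbf C_2(E)$ be the diagonal $d\times d$ matrices formed from these values. In
the intermediate channels, the spectrum of the realization (\ref{eq:U}) is discrete, because its resolvent
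differs from that of $H_*$ by an operator of finite rank. It therefore consists of the roots of
\begin{equation}
 \det\bigl[(U-1)\,\mathbf C_1(E)+\ii\,(U+1)\,\mathbf C_2(E)\bigr]=0. \label{eq:secular}
\end{equation}

%=====================================================================
\section{Physically acceptable realizations}

For $q\ge0$, let us call a realization {\em $q$-acceptable} if it has a complete set of eigenfunctions, each
with finite $\langle p^q\rangle$. No rotational invariance is assumed, and $d$ may be infinite. The
requirement of~\cite{kmm,qt05} corresponds to $q=2$, while $q=1$ means a finite relativistic kinetic energy
$\langle(1+p^2)^{1/2}\rangle$.

The moment $\langle p^q\rangle$ is a sum of nonnegative contributions from the partial waves. Each of them is
finite if and only if $t^{-q}|R|^2$ is integrable at $t=0$. Since $P_n^{(a,b)}(1)\ne0$, every eigenfunction
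(\ref{eq:wf}) has $|R|\sim Ct^{|\rho|}$ with $C>0$. Its moment is thus finite if and only if $q<1+2|\rho|$. In
particular, $H_*$ is $q$-acceptable whenever $q<1+2\rho_*$. There are three cases.

First, let $q\ge1+2\rho_*$, and choose $k$ with $|\rho_k|=\rho_*$. For an eigenfunction of any realization,
each partial wave in this channel is a square-integrable solution of $H_kR=ER$. If it is nonzero, it satisfies
$|R|\ge Ct^{\rho_*}$ near $t=0$ for some $C>0$. Indeed, for $\rho_*\ge\hf$ it is a multiple of one of the
functions (\ref{eq:wf}), while for $\rho_*<\hf$ the bound follows from (\ref{eq:asym}) and
$(\tau_1R,\tau_2R)\ne(0,0)$. Its moment then diverges. Hence all eigenfunctions with finite moment are
orthogonal to channel $k$, and no realization is $q$-acceptable.

Next, let $1-2\rho_*\le q<1+2\rho_*$, which implies $\rho_*>0$. Let $H'$ be $q$-acceptable and let $\psi$ be
one of its eigenfunctions with finite moment. If an intermediate partial wave of $\psi$ violated
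(\ref{eq:bc}), equation (\ref{eq:asym}) would give $t^{-q}|R|^2\ge Ct^{-q-2|\rho|}$, which is not integrable.
Hence $\psi$ belongs to the domain of $H_*$. Such eigenfunctions span a core of $H'$, so that $H'\subset H_*$.
As both operators are self-adjoint, $H'=H_*$.

Finally, let $q<1-2\rho_*$. In one radial problem with $|\rho_k|=\rho_*$, replace (\ref{eq:bc}) by
$\cos\vartheta\,\tau_1R+\sin\vartheta\,\tau_2R=0$ with any real $\vartheta$. The radial resolvent changes by an
operator of rank at most one and remains compact. The new eigenfunctions are therefore complete, and their
moments are finite by (\ref{eq:asym}). There are thus infinitely many $q$-acceptable realizations.

In view of (\ref{eq:half}), no realization is $2$-acceptable when $0<\kappa\beta\omega\le1$. On the other
hand, $q=1$ singles out $H_*$ for every $\rho_*>0$, and it is the only exponent that does so.

%=====================================================================
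\section{Degeneracies of the spectrum}

By a multiplet of $H_*$, we mean the $d_k$ states with given $M$, $k$ and $\sgn E$. The level $E=1$ contains
one multiplet from each channel of class (i). Let us examine how many multiplets the other levels, for which
$M\ne0$, may contain.

\subsection{\boldmath Case $\beta'>0$}

By (\ref{eq:E}), $(E^2-1)/(4\omega)$ is the scalar product of $(1,\beta\omega,\beta'\omega)$ with the
rational vector
\[
 v=\bigl(M,\,M^2,\,M(M+k)\bigr)
\]
and this vector determines $M$ and $k$. If $1$, $\beta\omega$ and $\beta'\omega$ are linearly independent over
$\mathbb Q$, each level is therefore a single multiplet.

Suppose only that $\beta\omega$ and $\beta'\omega$ are not both rational. The rational vectors orthogonal to
$(1,\beta\omega,\beta'\omega)$ then form a space of dimension at most one, which does not contain $(0,0,1)$.
The vectors $v$ of a given level thus lie on a line that projects injectively onto the plane of the first two
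coordinates. The projected line meets the parabola $(M,M^2)$ at most twice. Hence a level contains at most two
multiplets.

This bound is attained systematically when $\beta>0$ and $r=2/(\beta'\omega)$ is an integer. Equation
(\ref{eq:E}) is then invariant under $(M,k)\to(-M,-k-r)$. Every multiplet of class (ii) with $n\ge r$ has a
partner in class (iii) with radial quantum number $n-r$.

Suppose now that $\beta\omega$ and $\beta'\omega$ are rational, with common denominator $s$. In class (iii),
one has $M=n+l+D/2$ and
\[
 s\,(E^2-1)/\omega=2M\cdot2s\,[1+\beta\omega M+\beta'\omega(n+\hf)].
\]
For the $N^2$ pairs with $0\le n,l<N$, this is a product of two positive integers of size $O(N)$. Erd\H os
proved that the $N\times N$ multiplication table has only $o(N^2)$ distinct entries~\cite{erdos}. The number
of multiplets per level is therefore unbounded.

\subsection{\boldmath Case $\beta'=0$}

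Here the energy depends on $M$ alone, as it does for the conventional DO. This can already be read off the
formulae of~\cite{qt05} for $D=3$ and was noted in~\cite{mpr} for $D=2$. Since $M=n+l+D/2$ in class (iii),
the number of multiplets per level is again unbounded. We now show that this degeneracy is due to the
second-order symmetric differential operators
\begin{equation}
 A_i=\Bigl\{\hK,\ \omega X_i-\ii\,\bigl[\hK-\beta\omega\hK^2,\,P_i\bigr]\Bigr\}\qquad i=1,\ldots,D.
 \label{eq:A}
\end{equation}
Their form is suggested by the case $D=2$, where the radial problem is that of a charge on a sphere in a
monopole field.

In appendix~1, we prove that $A_i$ only connects channel $k$ with channels $k\pm1$. The part leading from $k$
to $k+1$ replaces ${\cal Y}$ in (\ref{eq:pw}) by the $K=k+1$ component of $p_i{\cal Y}/p$, a map which does
not vanish for all $i$. It acts on $(R_1,R_2)$ as $\ii\Omega(2k+1)T_k$, where
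\begin{equation}
 T_k=\diag\bigl(b^-(k,1-\rho),\ b^-(k+1,-\rho)\bigr)\qquad \rho=\rho_k. \label{eq:T}
\end{equation}

For any number $c$, direct multiplication gives
\begin{align*}
 b^-(k+1,-c)\,b^-(k,c)&=\frac{d^2}{dx^2}-(2k+1)\cot x\,\frac{d}{dx}+c(1-c)\tan^2x\\
 &\qquad+k\csc^2x+k(k+1)\cot^2x\\
 b^-(-c,1-\rho)\,b^-(c,-\rho)&=\frac{d^2}{dx^2}+(1-2\rho)\tan x\,\frac{d}{dx}+c(1-c)\cot^2x\\
 &\qquad-\rho\sec^2x-\rho(1-\rho)\tan^2x .
\end{align*}
Both right-hand sides are invariant under $c\to1-c$. We use this with $c=\rho$ in the first identity and
with $c=k+1$ in the second. Since $\rho_{k+1}=\rho-1$ and $b^+(k,\rho)=-b^-(-k,-\rho)$, the resulting relations
are the two off-diagonal entries of
\begin{equation}
 H_{k+1}T_k=T_kH_k . \label{eq:inter}
\end{equation}
The diagonal entries agree trivially. The part of $A_i$ leading from $k+1$ to $k$ is the formal adjoint of the
previous one, so it also commutes with $H$. The differential operator $[H,A_i]$ thus annihilates all smooth
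partial waves, and therefore
\begin{equation}
 [H,A_i]=0. \label{eq:HA}
\end{equation}

Assume that $k$ and $k+1$ belong to the same class. By (\ref{eq:four}), with $(\rho,\epsilon)$ replaced by
$(1-\rho,-\epsilon)$, the function $b^-(k,1-\rho)u_n$ is a nonzero multiple of $u_n^{(a-1,b+1)}$,
$u_{n-1}^{(a+1,b+1)}$ or $u_{n+1}^{(a-1,b-1)}$ in class (i), (ii) or (iii), respectively. In each case, this is
the large component with the same $M$ in channel $k+1$. The small component is then fixed by
(\ref{eq:inter}). Hence the $A_i$ link all the multiplets of a class that share a value of $M$. We stress that
(\ref{eq:HA}) is an identity between differential operators: at the passage from class (i) to class (ii),
$A_i$ need not preserve the domain of $H_*$.

\subsection{General isotropic deformations}

One may wonder whether some other deformation also preserves the conventional degeneracy. Let $F$ and $G$ in
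(\ref{eq:alg}) and (\ref{eq:rep}) now be arbitrary smooth real functions of $p^2$, with $F(0)=1$. Equation
(\ref{eq:radp}) remains valid. We write the Taylor series of $F$ and $f=F+Gp^2$ as
\[
 F=1+\sum_{r\ge1}F_rp^{2r}\qquad f=1+\sum_{r\ge1}f_rp^{2r}.
\]
After dividing the radial functions by $f^{1/2}$ and setting $p=\sqrt\omega\,y$, we find that $(E^2-1)/\omega$
is an eigenvalue of $Q^\dagger Q$ in $L^2(dy)$, where $Q=\sum_{r\ge0}\omega^rQ_r$ and
\begin{equation}
 Q_0=\frac d{dy}+y-\frac ky\qquad
 Q_r=f_r\left(y^{2r}\frac d{dy}+ry^{2r-1}\right)-kF_r\,y^{2r-1}\quad(r\ge1).
\end{equation}

Take $k>0$ and let $V=y^k{\rm e}^{-y^2/2}\,\mathbb C[y^2]$. Every $Q_r$ maps $V$ into $yV$, and every
$Q_r^\dagger$ maps $yV$ into $V$. Moreover, $Q_0^\dagger Q_0$ is diagonalizable on $V$, with simple eigenvalues
$4n$. The level $n=1$ therefore has a unique Rayleigh--Schr\"odinger series
\[
 {\cal E}_k(\omega)=4+\sum_{r\ge1}{\cal E}_{k,r}\,\omega^r .
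\]
Without deformation, all these series are equal to 4.

The numbers $F_r$ and $f_r$ enter ${\cal E}_{k,r}$ only through the mean value of
$Q_0^\dagger Q_r+Q_r^\dagger Q_0$ in the unperturbed state. Its calculation in appendix~2 gives
\begin{equation}
 {\cal E}_{k,r}=2\,(k+\tfrac32)_{r-1}\,\ell_r(k)+\Pi_{k,r}\qquad \ell_r(k)=(2k+r+1)f_r-2rkF_r \label{eq:RS}
\end{equation}
where $(\cdot)_{r-1}$ is a Pochhammer symbol, $\Pi_{k,r}$ is a polynomial in the $F_s$ and $f_s$ with $s<r$,
and $\Pi_{k,1}=0$.

For Kempf's algebra and small $\omega$, the exact eigenfunction (\ref{eq:wf}) becomes a multiple of
\[
 y^kf^{-(k+\rho+1)/2}\bigl[k+\hf-(k+\rho+1)\beta_0\omega y^2/f\bigr]\qquad f=1+\beta_0\omega y^2 .
\]
Since $\beta_0\omega(k+\rho)=1+\beta'\omega k$, this expands in powers of $\omega$ with coefficients in $V$.
The series ${\cal E}_k$ is thus given by (\ref{eq:E}) and stops at first order. It follows that
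\begin{equation}
 \Pi_{k,r}=0\qquad\text{if } F_s=f_s=0\ \text{ for } 2\le s<r. \label{eq:Pi}
\end{equation}
This is a polynomial identity in $F_1=\beta$ and $f_1=\beta_0$, so it holds for all their real values.

Assume now that ${\cal E}_k(\omega)$ is the same for three distinct positive values of $k$. At first order,
(\ref{eq:RS}) gives $f_1=F_1$. Let $r\ge2$, and suppose that $F_s=f_s=0$ for $2\le s<r$. By (\ref{eq:RS}) and
(\ref{eq:Pi}), there is a constant $C$ such that $\ell_r(k)=C/(k+\frac32)_{r-1}$ at three points. The function
$1/(k+\frac32)_{r-1}$ is strictly convex for $k>0$, since its logarithm is, whereas $\ell_r$ is affine. Hence
$C=0$ and $\ell_r$ vanishes identically, so that $f_r=F_r=0$. By induction,
\begin{equation}
 F=1+\beta p^2\qquad G=0 \label{eq:rigid}
\end{equation}
as Taylor series, for some real $\beta$. Conversely, (\ref{eq:rigid}) gives ${\cal E}_k=4(1+\beta\omega)$ for
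all $k>0$.

Two values of $k$ would not be enough. Indeed, the map $(F_r,f_r)\mapsto(\ell_r(k_1),\ell_r(k_2))$ is
invertible for $k_1\ne k_2$, so the corrections to two of the levels can be prescribed at will.

%=====================================================================
\section{Two related algebras}

\subsection{Minimal length and minimal momentum}

We return to Kempf's operators and replace $\Pb$ in (\ref{eq:H}) by $\Pb+\theta\Xb$, with $\theta$ real. For
$\beta=0$, this is Mignemi's representation~\cite{mignemi} of the Snyder--de Sitter algebra, whose second
parameter is $\alpha=\beta'\theta^2$. The reduction to an effective frequency, used in~\cite{valtancoli} for
$\beta=0$ and $D=3$, works in general.

Put $\zeta=\omega+\ii\theta$ and $\omega'=|\zeta|^2/\omega$. Then
\[
 B^-=\frac{\zeta}{\omega'}\;\sg\cdot\left[\Pb-\ii\omega'\left(\Xb+\frac{\theta}{|\zeta|^2}\Pb\right)\right].
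\]
The last term is removed by a unitary transformation, since
$f^{-\ii\lambda}X_if^{\ii\lambda}=X_i-2\lambda\beta_0P_i$ for real $\lambda$. The phase of $\zeta$ is absorbed
into the small component. We recover (\ref{eq:Hk}) with $\Omega=|\zeta|\sqrt{\beta_0}$ and with $\omega'$ in
place of $\omega$ in $\rho_k$. Sections~3 and~4 therefore apply, and (\ref{eq:E}) becomes
\begin{equation}
 E^2-1=4\omega M\,[1+\beta\omega'M+\beta'\omega'(M+k)]. \label{eq:sds}
\end{equation}
In particular, the Snyder--de Sitter DO is essentially self-adjoint, in any dimension $D\ge2$, if and only if
$\alpha+\beta'\omega^2\le2\omega$.

\subsection{Lorentz-covariant algebra}

For the algebra of~\cite{qt06}, the DO equation is $H\psi=p^0\psi$, where
\[
 X_i=\ii\left[\bigl(1+\beta p^2-\beta(p^0)^2\bigr)\partial_i
 +\beta'p_i\left(\pb\cdot\db+p^0\frac{\partial}{\partial p^0}\right)+\gamma p_i\right].
\]
Consider a state of sharp energy $E\ne0$, that is, $\psi=\delta(p^0-E)\chi(\pb)$ with $\chi$ a function. The
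coefficient of $\delta'(p^0-E)$ in the equation is proportional to
$\beta'E\,\hat{\boldsymbol\alpha}\cdot\pb\,\hat\beta\chi$. Such states therefore require $\beta'=0$, which is
the case solved in~\cite{qt06} for $D=1$. As in that paper, we take $\gamma=0$, assume
$\mu\equiv1-\beta E^2>0$ and use the measure $d^D\pb/(\mu+\beta p^2)$.

At fixed $E$, the equation for $\chi$ is that of section~2, with $(\beta,\omega)$ replaced by
$(\beta/\mu,\mu\omega)$. This leaves $\beta\omega$ and $\rho_k$ unchanged. By the arguments of section~5, there
is no solution with finite $\langle p\rangle$ in a channel with $\rho_k=0$. In the other channels, the
solutions with finite $\langle p\rangle$ are the functions (\ref{eq:wf}), subject to
$E^2-1=4\mu\omega M(1+\beta\omega M)$. This condition is equivalent to $\mu(1+2\beta\omega M)^2=1-\beta$, where
$(1+2\beta\omega M)^2\ge1$ because $e_n\ge0$. Bound states thus exist if and only if $\beta<1$, and their
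energies are given by
\begin{equation}
 E^2=\frac1\beta\left[1-\frac{1-\beta}{(1+2\beta\omega M)^2}\right]. \label{eq:cov}
\end{equation}
Both signs of $E$ occur, except for $M=0$, where $E=1$.

%=====================================================================
\section{Final results}

Let $D\ge2$, $\omega>0$, $\beta,\beta'\ge0$ and $\beta+\beta'>0$. Let $k$, $d_k$, $\rho_k$ and $\rho_*$ be
defined by (\ref{eq:k}), (\ref{eq:rho}) and (\ref{eq:rhostar}). We have proved the following.

\begin{enumerate}
\item[(I)] {\em Self-adjointness.} Both deficiency indices of $H$ are given by (\ref{eq:d}). Thus $H$ is
essentially self-adjoint if and only if $\rho_*\ge\hf$. For $0<\kappa\beta\omega\le1$, this happens if and only
if the quantization condition (\ref{eq:quant}) holds.

\item[(II)] {\em Spectrum and wavefunctions.} The realization $H_*$ has the complete orthonormal set of
eigenfunctions (\ref{eq:pw}), (\ref{eq:wf}). In every channel, its energies are
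\[
 \frac{E^2-1}{4\omega}=\begin{cases}
 n\,[1+\beta\omega n+\beta'\omega(n+k)] & k>0,\ \beta\omega k\le1\\[3pt]
 (n+k+\hf)\,[-1+\beta\omega(n+k+\hf)+\beta'\omega(n+\hf)] & \beta\omega k>1\\[3pt]
 (n-k+\hf)\,[1+\beta\omega(n-k+\hf)+\beta'\omega(n+\hf)] & k<0
 \end{cases}
\]
with $n=0,1,2,\ldots$ and multiplicity $d_k$. Both signs of $E$ occur, except that $E=-1$ does not. For the
other realizations, the levels of the intermediate channels are replaced by the roots of (\ref{eq:secular}).
If $\beta=0$ and $\beta'\omega>2$, this last statement concerns the realizations commuting with $\hK$.

\item[(III)] {\em Choice of realization.} Among all realizations, the number having a complete set of
eigenfunctions with finite $\langle|\Pb|^q\rangle$, where $q\ge0$, is
\[
 \begin{cases}
 \text{infinite} & \text{if } q<1-2\rho_*\\
 \text{one (namely $H_*$)} & \text{if } 1-2\rho_*\le q<1+2\rho_*\\
 \text{zero} & \text{if } q\ge1+2\rho_* .
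 \end{cases}
\]
In particular, a finite kinetic energy selects $H_*$ unless $\beta\omega k=1$ for some $k$.

\item[(IV)] {\em Degeneracy.} The number of multiplets in the levels $E\ne1$ of $H_*$ is unbounded if
$\beta'=0$, or if $\beta\omega$ and $\beta'\omega$ are both rational. In all other cases it is at most two,
and this bound is sharp. For $\beta'=0$, the vector (\ref{eq:A}) commutes with the differential operator $H$.

\item[(V)] {\em Uniqueness of the degenerate case.} For a general isotropic deformation (\ref{eq:alg}), the
first excited levels of three channels with $k>0$ agree to all orders in $\omega$ if and only if
$F=1+\beta p^2$ and $G=0$ as Taylor series, for some real $\beta$.
\end{enumerate}

For the two algebras of section~7, the spectra in any dimension $D\ge2$ are given by (\ref{eq:sds}) and
(\ref{eq:cov}).

For $D=3$, small deformation and $|\rho_k|>\hf$, the energies and wavefunctions in (II) are those of Quesne and
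Tkachuk~\cite{qt05}. Their small-$j$ and very-large-$j$ families extend across the intermediate range and meet
at $j+\hf=1/(\beta\omega)$.

%=====================================================================
\section{Conclusion}

The absence of bound states at intermediate angular momenta reflects the fact that the differential
expression (\ref{eq:H}) does not determine the dynamics there. A condition at infinite momentum has to be
added. A finite momentum uncertainty is too strong for this purpose, since it discards whole channels. A
finite kinetic energy has the right strength and leads to an exactly solvable Hamiltonian with a complete set
of states. At the isolated values $\beta\omega k=1$, no moment condition selects a unique realization.

The two deforming parameters act differently on the symmetry. The conventional degeneracy is lifted by
$\beta'$, whereas $\beta$ alone is compatible with a conserved vector. Our uniqueness statement (V) concerns
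Taylor series. It determines analytic deformations, but says nothing about terms that are flat at $p=0$. We
have not determined the algebra generated by the $A_i$ and the rotations, nor its relation to the
${\rm so}(4)\oplus{\rm so}(3,1)$ algebra of~\cite{qm}.

%=====================================================================
\section*{Appendix 1. Angular operators in $D$ dimensions}
\renewcommand{\theequation}{A1.\arabic{equation}}
\setcounter{equation}{0}

From the definition of $K$, we have $(\sg\cdot\pb)(\sg\cdot\db)=p\,\partial_p+\kappa-K$, where
$\partial_p=\partial/\partial p$. Since $\{\sg\cdot\pb,\sg\cdot\db\}=2p\,\partial_p+D$, we also have
$(\sg\cdot\db)(\sg\cdot\pb)=p\,\partial_p+\kappa+1+K$. As $\sigma_p^2=1$, these relations give
\begin{equation}
 \sg\cdot\db=\sigma_p\left(\partial_p+\frac{\kappa-K}{p}\right)
 =\left(\partial_p+\frac{\kappa+K}{p}\right)\sigma_p . \label{eq:dirac}
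\end{equation}
Comparing the two forms shows that $\{\sigma_p,K\}=0$. Inserting the first into (\ref{eq:rep}) gives
(\ref{eq:sX}), for arbitrary $F$ and $G$.

Let ${\cal M}_l$ be the space of spinor-valued homogeneous polynomials of degree $l$ annihilated by
$\sg\cdot\db$. It has dimension $2^{\lfloor D/2\rfloor}\binom{l+D-2}{l}$, and the spinor-valued harmonic
homogeneous polynomials of degree $l$ form the space
${\cal M}_l\oplus(\sg\cdot\pb){\cal M}_{l-1}$~\cite{dss}. By (\ref{eq:dirac}), $K=\kappa+l$ on ${\cal M}_l$
and $K=-(\kappa+l)$ on $(\sg\cdot\pb){\cal M}_l$. This proves (\ref{eq:k}). It also shows that the squared
orbital angular momentum is
\begin{equation}
 L^2=(K-\kappa)(K+\kappa-1). \label{eq:L2}
\end{equation}

Let $\xi_i=p_i/p$, $\Phi\in{\cal M}_l$ and $k=\kappa+l$. On the unit sphere, $\xi_i\Phi$ is the sum of a
harmonic of degree $l+1$ and a multiple of $\partial_i\Phi\in{\cal M}_{l-1}$. Hence $\xi_i$ only connects the
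eigenvalue $k$ with $k+1$, $k-1$ and $-k$. Moreover, every $\Phi\in{\cal M}_{l+1}$ equals
$\sum_ip_i\partial_i\Phi/(l+1)$, so the transition from $k$ to $k+1$ is nonzero for some $i$. Both statements
extend to negative eigenvalues, because $\xi_i$ is Hermitian and commutes with $\sigma_p$.

Writing $2\partial_i=[\db^2,p_i]$ in spherical coordinates, we get
\[
 \partial_i=\xi_i\left(\partial_p+\frac\kappa p\right)-\frac1{2p}\,[L^2,\xi_i].
\]
Thus $\partial_i$ obeys the same selection rule as $\xi_i$. Now let $\beta'=0$, so that $X_i=\ii f\partial_i$.
The anticommutator in (\ref{eq:A}) multiplies a transition $k\to k'$ by $k+k'$, and so it removes the
transition $k\to-k$.

For $k'=k+1$, equation (\ref{eq:L2}) shows that $[L^2,\xi_i]$ reduces to $2k\xi_i$ on the large component and
to $2(k+1)\xi_i$ on the small one. The radial part of $A_i$ is therefore $\ii\omega(2k+1)$ times
\[
 f\frac d{dp}-\frac fp\,\diag(k,k+1)-\left[\frac1\omega-\beta(2k+1)\right]p .
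\]
Since $f=1+\beta p^2$ and $1/\omega=\beta(k+\rho)$, this operator equals $\sqrt\beta\,T_k$, with $T_k$ as in
(\ref{eq:T}).

%=====================================================================
\section*{Appendix 2. Radial calculations}
\renewcommand{\theequation}{A2.\arabic{equation}}
\setcounter{equation}{0}

Let $k$ and $\rho$ be real, let $\eta$ and $\epsilon$ be arbitrary signs, and define $a$ and $b$ by
(\ref{eq:ab}). Then $b^-(k,\rho)u_n^{(a,b)}$ equals
\[
 \sin^{b+1/2}x\,\cos^{a+1/2}x
 \left[4\sin x\cos x\,\frac d{dz}+(1-\eta)\,b\cot x-(1-\epsilon)\,a\tan x\right]P_n^{(a,b)}(z).
\]
We use $1+z=2\sin^2x$ and $1-z=2\cos^2x$, together with the classical identities
(see~\cite{nist} and appendix~2 of~\cite{qt05})
\begin{align*}
 \tfrac d{dz}P_n^{(a,b)}&=\hf(n+a+b+1)P_{n-1}^{(a+1,b+1)}\\
 \bigl[(1-z)\tfrac d{dz}-a\bigr]P_n^{(a,b)}&=-(n+a)P_n^{(a-1,b+1)}\\
 \bigl[(1+z)\tfrac d{dz}+b\bigr]P_n^{(a,b)}&=(n+b)P_n^{(a+1,b-1)}\\
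 \bigl[(1-z^2)\tfrac d{dz}+b-a-(a+b)z\bigr]P_n^{(a,b)}&=-2(n+1)P_{n+1}^{(a-1,b-1)}.
\end{align*}
The result is
\begin{equation}
 b^-(k,\rho)\,u_n^{(a,b)}=\begin{cases}
 2(n+a+b+1)\,u_{n-1}^{(a+1,b+1)} & (\eta,\epsilon)=(+,+)\\[2pt]
 -2(n+a)\,u_n^{(a-1,b+1)} & (\eta,\epsilon)=(+,-)\\[2pt]
 2(n+b)\,u_n^{(a+1,b-1)} & (\eta,\epsilon)=(-,+)\\[2pt]
 -2(n+1)\,u_{n+1}^{(a-1,b-1)} & (\eta,\epsilon)=(-,-).
 \end{cases} \label{eq:four}
\end{equation}
The first three lines give the left column of (\ref{eq:ladder}). Reversing the signs of $k$, $\rho$, $\eta$
and $\epsilon$ exchanges $(a,b)$ with $(\tilde a,\tilde b)$ and turns $b^-$ into $-b^+$. This gives the right
column.

It remains to compute the mean value used in (\ref{eq:RS}). Put $\nu=k+\hf$ and $w=y^2$. The unperturbed state
is $R=y^k(\nu-w){\rm e}^{-w/2}$, with $\|R\|^2=\hf\Gamma(\nu+1)$. One finds
\[
 Q_0R=-2y^{k+1}{\rm e}^{-w/2}\qquad Q_rR=f_r\,y^{2r}Q_0R+y^{2r-1}\,[f_r(k+r-w)-kF_r]\,R .
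\]
Consequently,
\begin{align*}
 2\langle Q_0R|Q_rR\rangle&=\int_0^\infty w^{\nu+r-1}{\rm e}^{-w}
 \bigl\{4f_rw-2(\nu-w)[f_r(k+r-w)-kF_r]\bigr\}\,dw\\
 &=\Gamma(\nu+r)\,[(2k+r+1)f_r-2rkF_r].
\end{align*}
Division by $\|R\|^2$ gives the first term of (\ref{eq:RS}).

%=====================================================================
\end{document}
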